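\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diver}{div}
\def\R{\mathbb R}\def\C{\mathbb C}\def\B{\mathbb B}
\def\pa{\partial}\def\ep{\varepsilon}\def\ph{\varphi}\def\la{\lambda}
\def\om{\omega}\def\Om{\Omega}\def\De{\Delta}\def\vt{\vartheta}
\def\calT{\mathcal T}\def\calJ{\mathcal J}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Loss of separation]{Loss of strict separation for a Cahn-Hilliard-Gurtin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cahn-Hilliard-Gurtin system with the logarithmic potential, constant coefficients and no sources on a torus of dimension $n\ge2$. Without Gurtin's cross-coupling it is the viscous Cahn-Hilliard equation, whose solutions stay away from the pure phases in two and three dimensions. We prove that every sufficiently weak, nonzero, antisymmetric coupling destroys this property: there are smooth, strictly separated initial data whose solution reaches a pure phase in finite time. The result holds at every temperature and for every mean concentration.
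\end{abstract}

\maketitle

\section{Introduction}

The state of a binary mixture is described by an order parameter $\psi$ with values in $[-1,1]$ and by the free energy
$$\mathcal F(\psi)=\int_\Om\Big(\frac12|\nabla\psi|^2+\Phi(\psi)\Big)dx .$$
The potential given by thermodynamics is the one of Flory and Huggins,
\begin{equation}\label{log}
\Phi(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\frac{\theta_0}2s^2,
\end{equation}
where $\theta>0$ is the temperature. From a balance of microforces, \textsc{Gurtin} \cite{Gur} derived the evolution law
\begin{equation}\label{CHG}
\begin{split}
\pa_t\psi-\diver(a\pa_t\psi)&=\diver(b\nabla\mu),\\
\mu-c\cdot\nabla\mu&=\beta\pa_t\psi-\De\psi+\Phi'(\psi),
\end{split}
\end{equation}
with a viscosity $\beta$, a mobility $b$ and two coupling vectors $a,c$. The strict form of his dissipation inequality is
\begin{itemize}
\item[\textbf{(H)}] the form $\beta z_0^2+(a+c|z_1)z_0+b|z_1|^2$ is positive definite on $\R\times\R^n$.
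\end{itemize}
We take constant coefficients with $\beta,b>0$ and $c=-a$, and we let $\Om$ be a box with periodic boundary conditions. Then (H) holds for every $a$, and
$$\frac d{dt}\mathcal F(\psi)+\beta|\pa_t\psi|_2^2+b|\nabla\mu|_2^2=0 .$$
This is also the energy identity of the viscous Cahn-Hilliard equation, which is the case $a=0$.

For regular potentials, \eqref{CHG} was studied by \textsc{Miranville \& Pi\'etrus} \cite{MP} and \textsc{Miranville \& Rougirel} \cite{MR}, among others; see the book \cite{Mir}. \textsc{Wilke} \cite{Wil} proved maximal $L_p$-regularity under (H). He deduced that, for $n\le3$ and potentials of suitable polynomial growth, strong solutions are global, and that they converge if $\Phi$ is analytic. To carry such a theory over to \eqref{log} one needs the \emph{strict separation property}, which says that $\psi$ keeps a positive distance from $\pm1$ for $t\ge\tau$, for each $\tau>0$.

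Without coupling much is known about this property. \textsc{Miranville \& Zelik} \cite{MZ} proved it for the viscous equation with $n\le3$ and for the classical equation with $n\le 2$. Further proofs and extensions are given in \cite{GGM,GGG,GP}, and \textsc{Poiatti} \cite{Poi} settled the nonlocal equation for $n=3$. For the classical equation with $n=3$, \textsc{Abels \& Wilke} \cite{AW} obtained separation for large times. Since \eqref{CHG} is viscous, one might expect it to separate as well, at least in the plane. Our main result shows that it does not.

\begin{thm}\label{main}
There is an absolute constant $\ep_0>0$ with the following property. Let $n\ge2$, $\beta,b,\theta>0$, $\theta_0\in\R$, and
$$c=-a,\qquad 0<|a|^2\le\ep_0\beta b .$$
Then for every $\bar\psi\in(-1,1)$ and $T_0>0$ there is $\psi_0\in C^\infty(\Om)$, with mean value $\bar\psi$ and $|\psi_0|_\infty<1$, such that the maximal smooth solution of \eqref{log}, \eqref{CHG} with $\psi(0)=\psi_0$ has a life span $T_{\max}\le T_0$. The function $\psi$ extends continuously to $t=T_{\max}$, and
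$$\min_{x\in\Om}\psi(x,T_{\max})=-1 .$$
\end{thm}

Thus the separation theorem for the viscous equation is unstable under arbitrarily small coupling, even if $\Phi$ is convex. We know of no published example in which a smooth solution of a Cahn-Hilliard type equation with constant coefficients and the potential \eqref{log} loses separation. The theorem does not cover strong couplings or $c\ne-a$, and it does not assert that the phenomenon is stable under changes of $\psi_0$. It does not decide the separation problem for the classical equation in three dimensions.

Let us describe the mechanism. After $\mu$ has been eliminated, the repulsive force $-\Phi'(\psi)$ acts through a singular integral whose kernel is negative on a double cone. Suppose that $1+\psi$ is of size $\rho^6$ at the origin. Suppose also that, for $|x|\gg\rho$, it is of size $|x|^6$ outside a narrower double cone and smaller by a power of $|x|$ on a good part of that cone. Then every dyadic annulus pushes the origin towards $-1$. Together they exert a force of order at least $\log^2(1/\rho)$, while the restoring force is of order $\log(1/\rho)$. We show that, for a suitable choice of ten parameters in the initial value, this configuration reproduces itself on all scales.

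The accumulation of a singular integral over sectors is familiar from the Euler equations, see \textsc{Bahouri \& Chemin} \cite{BC} and \textsc{Kiselev \& \v Sver\'ak} \cite{KS}. The topological choice of finitely many unstable modes follows \textsc{Bricmont \& Kupiainen} \cite{BK} and \textsc{Merle \& Zaag} \cite{MeZ}. The Appendix uses the stopping time argument of \textsc{John \& Nirenberg} \cite{JN}.

In Section 2 we reduce \eqref{CHG} to a scalar equation and derive energy estimates. Section 3 introduces the initial data and four bootstrap assumptions. Section 4 contains estimates on a fixed scale. In Section 5 we determine the shape of the solution and its size inside the cone, and in Section 6 we study its Taylor expansion at the origin. Theorem \ref{main} is proved in Section 7.

\section{Reduction and Energy Estimates}

It suffices to treat $n=2$. Indeed, we may assume $(a_1,a_2)\ne0$ and consider solutions depending on $x_1,x_2$ only. Applying the bijection $1+a\cdot\nabla$ of $C^\infty(\Om)$ to the first equation, we see that \eqref{CHG} is equivalent to
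$$\big(1-(a\cdot\nabla)^2-\beta b\De\big)\pa_t\psi=-b\De\big(\De\psi-\Phi'(\psi)\big).$$
Rotate so that $a=(0,|a|)$, and divide $x_1$, $x_2$, $t$ by $\sqrt{\beta b}$, $\sqrt{\beta b+|a|^2}$, $\beta^2b$. On the resulting flat torus, again called $\Om$, the function $u=1+\psi$ solves
\begin{equation}\label{eq}
\pa_tu=Sq=q-F,\qquad q:=Du+f(u),\qquad F:=(I-S)q,
\end{equation}
where
$$\ep=\frac{|a|^2}{\beta b+|a|^2},\qquad D=\pa_1^2+(1-\ep)\pa_2^2,\qquad S=-D(I-\De)^{-1},$$
and $f(u)=-\beta b\,\Phi'(u-1)$. With $\vt=\beta b\theta/2$, the function $f(u)+\vt\log u$ is smooth on $[0,2)$ and its derivative is bounded above.

The operator $SD$ is nonpositive and elliptic of order two. Hence every smooth $u_0$ with values in $(0,2)$ generates a unique maximal smooth solution. It depends continuously on $u_0$ and persists as long as its range stays in a compact subset of $(0,2)$. We only use even data, so that $u(-x,t)=u(x,t)$.

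\subsection*{Conventions}
We identify $\R^2$ with $\C$ and write $x=|x|e^{i\om}$. Balls $B_r$ are centered at $0$. Fix $r_*\le1/10$ such that $B_{4r_*}$ embeds into $\Om$ and has small measure, depending on $\bar\psi$. The construction contains a small length $\rho_0$.

The letter $C$, and the constant in $O(\cdot)$, denote \emph{absolute} constants. The letter $M$ denotes constants which may depend on $\Om$, $\bar\psi$ and all coefficients, including $\ep$, but not on $\rho_0$. We first choose $\ep$ small in terms of absolute constants, and then $\rho_0$ small in terms of the constants $M$. We put
$$\ell_r=\log\frac1r,\qquad \av{g}_r=\frac1r|g|_{L_2(B_r)},\qquad \|g\|_r=\sup_{B_r}|g|+r^{1/2}[g]_{1/2,B_r},$$
where $[\cdot]_{1/2}$ is the H\"older seminorm and functions on $\Om$ are viewed as periodic. Let $\ph_r=\ph_1(\cdot/r)$ be a smooth, radially nonincreasing cutoff, equal to $1$ on $B_{2r}$ and supported in $B_{4r}$. Let $\ph_*=\ph_{r_*/4}$.

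We use the standard facts on Fourier multipliers in \cite[Chapter VI]{St}. Multipliers of order zero are bounded on $L_2$ and on H\"older spaces. The $j$-th derivatives of the kernel of a multiplier of order $k$ are bounded by $M|x|^{-2-k-j}$ if $2+k+j>0$. The multiplier $R$ on $\R^2$ with symbol $\xi_2^2/|\xi|^2$ is
$$Rg=\frac12g+\mathrm{p.v.}\,K*g,\qquad K(x)=\frac{\cos2\om}{2\pi|x|^2}=\frac1{2\pi}\Real x^{-2}.$$
The symbol of $I-S$ differs from $\ep\xi_2^2/|\xi|^2$ by a term of order $-2$. Consequently
\begin{equation}\label{loc}
\big|(I-S)g-\ep R(\ph_*g)\big|_{C^{1/2}(B_{r_*/4})}\le M|g|_2,
\end{equation}
and in $B_{2r_*}\setminus\{0\}$ the kernel of $S$ has the form
\begin{equation}\label{ker}
-\ep K+k_0,\qquad |\nabla^jk_0(x)|\le M|x|^{-j}\quad(1\le j\le9).
\end{equation}
Let $\calT$ be the inverse of $S$ on functions of mean zero, extended by $\calT1=1$. It is a symmetric multiplier of order zero, $\calT\ge I$, and $\calT\pa_tu=q-\bar q$, where $\bar q$ is the mean of $q$.

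\begin{lem}\label{energy}
Suppose that $|u_0|_{H^2}+|f(u_0)|_2\le M$, that $u_0\le2-1/M$ in $\Om$, and that $u_0\ge1/M$ outside $B_{r_*}$. As long as the solution exists and $t\le\rho_0^6$,
\begin{gather}
|\pa_tu|_2+|u|_{H^2}+|q|_2\le M,\qquad \int_0^t\!\!\int_\Om\frac{|\pa_tu|^2}{u}\le M,\label{en1}\\
|u(t)-u(s)|_{H^{3/2}}\le M(t-s)^{1/4}\quad(0\le s\le t).\label{en2}
\end{gather}
\end{lem}
\begin{proof}
The function $v=\pa_tu$ has mean zero, $|v(0)|_2\le M$, and
$$\frac12\frac d{dt}(\calT v|v)_2-(Dv|v)_2+\vt\int_\Om\frac{v^2}u\le M|v|_2^2 .$$
Gronwall's lemma bounds $|v|_2$ and the double integral. Testing $\calT v=q-\bar q$ with $Du$ gives $|Du|_2^2\le M|Du|_2+M|\nabla u|_2^2$. As $0<u<2$, this bounds $u$ in $H^2$, and \eqref{en2} follows by interpolation. Since $H^{3/2}\hookrightarrow C^{1/2}$, the pointwise hypotheses on $u_0$ persist with a larger $M$. Thus $f(u)$ is bounded outside $B_{r_*}$, while $f(u)-\bar q$ is bounded in $L_2$. This bounds $\bar q$, hence $|q|_2$.
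\end{proof}

\section{The Initial Data and the Bootstrap Assumptions}

For a homogeneous polynomial $P$ of degree six let $P_-=\max\{-P,0\}$ and
$$\calJ(P)=\int_0^{2\pi}e^{-8i\om}P_-(e^{i\om})\,d\om .$$
For $P_*=|x|^6(\cos s_0-\cos2\om)$ one computes
$$\calJ(P_*)=\int_{-s_0}^{s_0}(\cos s-\cos s_0)\cos4s\,ds=\frac{\sin3s_0}{12}-\frac{\sin5s_0}{20}.$$
This is positive for $s_0=\pi/4$ and negative for $s_0=\pi/2$. We fix a zero $s_0\in(\pi/4,\pi/2)$. Every $P$ has a unique representation
$$P=P_*+\Real(Ax^6)+|x|^2\Pi,$$
with $A\in\C$ and a quartic form $\Pi$. The derivative of $\calJ$ at $P_*$ in the direction $\Real(Ax^6)$ equals $-A\sin s_0-\frac17\bar A\sin7s_0$, and $\sin s_0-\frac17>\frac12$. Hence, for a small $\alpha>0$,
\begin{equation}\label{unst}
-\Real\big(\bar A\,\calJ(P_*+\Real(Ax^6))\big)\ge\tfrac12|A|^2\qquad(|A|\le2\alpha).
\end{equation}
Call $P$ \emph{admissible} if $|A|\le2\alpha$ and $|\Pi|\le\alpha$ on the unit circle. Fix $0<\om_-<s_0/2<\om_+<\pi/4$ and let $\Sigma_\pm$ be the double cones $\{|\om|<\om_\pm \bmod\pi\}$. Note that $K\ge C^{-1}|x|^{-2}$ on $\Sigma_+$. After decreasing $\alpha$ we find $\kappa\in(0,1/5]$ such that, for all admissible $P$ and all $\rho>0$,
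\begin{equation}\label{cone}
\begin{gathered}
|P|\le3|x|^6,\qquad P\le-\kappa|x|^6\ \text{ in }\Sigma_-,\\
\rho^6+P\ge3\kappa(\rho^6+|x|^6)\quad\text{if }x\notin\Sigma_+\text{ or }|x|\le2\rho/3 .
\end{gathered}
\end{equation}
The constants $\alpha$ and $\kappa$ are absolute.

Equip the quadratic and the quartic forms with Euclidean norms. Let $\B\subset\R^{10}$ be the product of the closed unit balls of these two spaces and of $\C$. For $y=(y^1,y^2,y^3)\in\B$ put
$$p_0=\rho_0^6+\sqrt\ep\rho_0^4\,y^1+\sqrt\ep\rho_0^2\,y^2+P_*+\Real(\alpha y^3x^6).$$
Let $\Theta$ be smooth and convex, with $\Theta(s)=1$ for $s\le0$ and $\Theta(s)=s$ for $s\ge2$. Our initial values are
$$u_0=\ph_{r_*/2}\,|x|^7\Theta\big(p_0/|x|^7\big)+(1-\ph_{r_*/2})\gamma,$$
where the constant $\gamma\in(0,2)$ gives $u_0$ the mean $1+\bar\psi$. We have $u_0=p_0$ in $B_{2\rho_0/3}$, so $u_0$ is smooth. In $B_{r_*}$,
\begin{equation}\label{data}
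\max\{p_0,|x|^7\}\le u_0\le(p_0)_++|x|^7,\quad|\nabla u_0|\le C(\rho_0+|x|)^5,\quad|\nabla^2u_0|\le M .
\end{equation}
Therefore Lemma \ref{energy} applies. With $r_1:=\rho_0^{1/10}$ it shows that the outer scales hardly move:
\begin{equation}\label{frozen}
|u-u_0|\le M\rho_0^{3/2}\le\ep|x|^7\qquad(r_1/2\le|x|\le r_*,\ t\le\rho_0^6).
\end{equation}

Let $h(t)=u(0,t)$ and $\rho=h^{1/6}$. Write the sixth order Taylor polynomial of $u(\cdot,t)$ at $0$ as $h+P_2+P_4+P_6$, and let $A(t),\Pi(t)$ be the components of $P_6$. With $d=\rho(t)/2-|x|$ define the interior seminorm
$$|g|_t^*=\sup_{|x|<\rho(t)/2}\Big(d^8|\nabla^8g(x)|+d^{17/2}[\nabla^8g]_{1/2,B(x,d/2)}\Big).$$
Finally, set
$$\la=\vt\,1_{B_{r_*}}\log_+\frac{\kappa(h+|x|^6)}u,\qquad m_r=\ep\int(\ph_*-\ph_r)K\la\,dx,\qquad m=m_{\rho/16}.$$

In Sections 4--6 we assume that the solution exists on $[0,T]$, $T\le\rho_0^6$, and has the following properties there.
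\begin{itemize}
\item[\textbf{(A1)}] $P_6$ is admissible, and $|P_j|\le20\sqrt\ep\rho^{6-j}$ for $j=2,4$.
\item[\textbf{(A2)}] $|u|_t^*\le\sqrt\ep\,h$.
\item[\textbf{(A3)}] In $B_{r_*}$ we have $u\le5(h+|x|^6)$. Moreover $u\ge\kappa(h+|x|^6)$ at the points with $x\notin\Sigma_+$ or $|x|\le2\rho/3$.
\item[\textbf{(A4)}] $m_r\ge\ell_r^{7/4}$ for $\rho/16\le r\le r_1$.
\end{itemize}
By (A3), $\la$ vanishes in $B_{2\rho/3}$ and outside $\Sigma_+$. Hence $K\la\ge0$, and $0\le m_{r'}\le m_r\le m$ for $r\le r'\le r_*/8$. Furthermore
\begin{equation}\label{split}
f(u)=-\vt\log(h+|x|^6)+\la+O(M),\qquad 0\le\la\le|q|+|Du|+M
\end{equation}
in $\Om$, where $|x|$ is the distance from $0$. In particular $|\la|_2\le M$.

\section{Estimates on a Fixed Scale}

\begin{lem}\label{far}
For $\rho(t)/16\le r\le r_*/8$ we have in $B_r$
\begin{equation}\label{dec}
F=m_r+\ep R(\ph_rq)+Z_r+e_r,
\end{equation}
where $\|e_r\|_r\le M\ell_r$ and
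$$|Z_r|+r|\nabla Z_r|\le C\ep\sum_{i\ge1}4^{-i}\av{q}_{2^ir}.$$
Moreover $\dot h=-m+O(M\ell_\rho)\le-m/2\le-1$.
\end{lem}
\begin{proof}
We use \eqref{loc} and put
$$Z_r(x)=\ep\int\big(K(x-z)-K(z)\big)\big((\ph_*-\ph_r)q\big)(z)\,dz .$$
Since $q$ is even, $K(x-z)$ may be replaced by $\frac12(K(z-x)+K(z+x))$. Taylor's formula then gives the bound for $Z_r$.

It remains to compare $\ep\int(\ph_*-\ph_r)Kq$ with $m_r$. We insert \eqref{split}. The radial term contributes nothing, because $K$ has mean zero on circles. The term $O(M)$ contributes at most $M\ell_r$. The term $Du$ contributes at most $M$, by two integrations by parts and (A3). This proves \eqref{dec}.

Now take $r=\rho/16$ and $x=0$. By (A1)--(A3), $\|\ph_rq\|_{4r}\le M\ell_\rho$. Thus $\dot h=q(0)-F(0)=-m+O(M\ell_\rho)$, and (A4) gives the last claim. The argument applies whenever $\rho\le\rho_0$, so this inequality persists.
\end{proof}

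From now on all scales satisfy $r\ge\rho(T)/16$. Let $t_r$ be the first time at which $\rho\le16r$, and let $J_r=[t_r,T]$. By Lemma \ref{far}, $|J_r|\le Cr^6$. For $r\le r_1$ we have more precisely
\begin{equation}\label{time}
|J_r|\le Cr^6\ell_r^{-7/4},\qquad\int_{J_r}m\,dt\le Cr^6 .
\end{equation}
In particular, terms of size $M\ell_r$ contribute at most $\ep r^6$ when integrated over $J_r$. We use this repeatedly.

At the time $t_r$ we have in $B_{2r}$
\begin{equation}\label{start}
|\nabla u|\le Cr^5,\quad|\nabla^2u|\le M,\quad\text{and}\quad u=(h+P_6)_++O(\sqrt\ep r^6)\ \text{ if }r\le r_1 .
\end{equation}
For $t_r=0$ this follows from \eqref{data}. For $t_r>0$ it follows from (A1), (A2) and $\nabla^7u(0)=0$. In that case $h+P_6>0$ in $B_{2r}$.

The next lemma shows that diffusion is a lower order effect. This is where the high degree of $P_*$ is needed.

\begin{lem}\label{diff}
For $r\le r_*/8$ we have $\int_{J_r}\int_{B_r}|Du|^2\le Mr^{10}$.
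\end{lem}
\begin{proof}
Let $\ph=\ph_{r/2}$, $\mathsf A=\operatorname{diag}(1,1-\ep)$ and $X^2=(\calT(\ph\nabla u)|\mathsf A\ph\nabla u)_2$. Testing $\calT\pa_tu=q-\bar q$ with $\diver(\ph^2\mathsf A\nabla u)$ and using $f'\le M$ yields
$$\frac d{dt}X^2+|\ph Du|_2^2\le M\big|[\ph,\calT]\nabla\pa_tu\big|_2X+Mr^{-2}|\nabla u|_{L_2(B_{2r})}^2 .$$
The symbol of $\calT$ satisfies $|\calT(\xi)-\calT(\xi')||\xi'|\le M|\xi-\xi'|$, and $\sum_\xi|\xi||\hat\ph(\xi)|\le M/r$. So the commutator term is at most $MX/r$, by \eqref{en1}. By (A3), $|u|_{L_2(B_{2r})}\le Cr^7$ on $J_r$. Interpolation with the $H^2$-bound gives $|\nabla u|_{L_2(B_{2r})}^2\le Mr^7$. Since $X(t_r)\le Mr^6$ and $|J_r|\le Cr^6$, we obtain
$$\sup_{J_r}X^2+\int_{J_r}|\ph Du|_2^2\,dt\le Mr^5\sup_{J_r}X+Mr^{11},$$
and the claim follows.
\end{proof}

For $r\le r_1$ let $\chi$ be the characteristic function of $\{u\le r^{20}\}$. On this set $q=F+\pa_tu$, and off it $|f(u)|\le M\ell_r$. Hence
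\begin{equation}\label{chi}
q=\chi F+\tilde q,\qquad|\tilde q|\le M\ell_r+|Du|+\chi|\pa_tu| .
\end{equation}
We define
$$N_r=\sum_{j\ge0}2^{-7j/4}\av{|q|+\la}_{2^jr},\qquad E_r=\sum_{j\ge0}2^{-7j/4}\av{|Du|+\chi|\pa_tu|}_{2^jr}.$$

\begin{pro}\label{near}
Let $r\le r_1$. On $J_r$,
\begin{equation}\label{N}
N_r\le C(m_r+E_r),\qquad\av{F-m_r}_r\le C\ep(m_r+E_r).
\end{equation}
Moreover
\begin{gather}
\int_{J_r}E_r\,dt\le Mr^{6.1},\qquad\int_{J_r}N_r\,dt\le Cr^6,\label{E}\\
\int_{t_r}^tm_r\,ds=h(t_r)-h(t)+O(\ep r^6)\qquad(t\in J_r).\label{clock}
\end{gather}
\end{pro}
\begin{proof}
If $2^jr\le r_*/8$, then \eqref{dec} on the scale $2^jr$, \eqref{chi} and $m_{2^jr}\le m_r$ give
$$\av q_{2^jr}\le Cm_r+M\ell_r+C\ep\sum_{i\ge1}4^{-i}\av q_{2^{i+j}r}+\av{|Du|+\chi|\pa_tu|}_{2^jr}.$$
For the other $j$ the left side is at most $M$. Multiply by $2^{-7j/4}$ and sum. As $7/4<2$, the double sum is absorbed for small $\ep$. Since $M\ell_r\le\ep m_r$ by (A4), the first part of \eqref{N} follows from \eqref{split}. The second then follows from \eqref{dec}.

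For $r\le r'\le r_*/8$, Lemma \ref{diff} and \eqref{en1} give
$$\int_{J_r}\av{Du}_{r'}\,dt\le M\min\{r^3r'^4,\ r^6/r'\}.$$
After multiplication by $(r/r')^{7/4}$, the right side decays geometrically on both sides of $r'=r^{3/5}$, where it equals $Mr^{6.1}$. Larger $r'$ contribute less. By \eqref{en1} we also have $\int_0^T|\chi\pa_tu|_2^2\,dt\le Mr^{20}$. This proves the first part of \eqref{E}, and the second follows from \eqref{time}.

Finally, $\la$ vanishes in $B_{2\rho/3}$. Therefore $m-m_r\le C\ep\sum N_{2^{-i}r}$ at time $s$, where the sum runs over those $i\ge0$ with $s\in J_{2^{-i}r}$. Thus $\int_{J_r}(m-m_r)\le C\ep r^6$ by \eqref{E}. Since $M\ell_\rho\le\ep m$, Lemma \ref{far} yields \eqref{clock}.
\end{proof}

\section{The Shape of the Solution}

\begin{pro}\label{shape}
Let $r\le r_1$ and $t\in J_r$. Then $w_r(t):=\int_{t_r}^t(F-m_r)\,ds$ satisfies $\|w_r(t)\|_r\le C\ep r^6$, and
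\begin{equation}\label{sh}
u(x,t)=\big(h(t)+P_6(x,t_r)\big)_++O(\sqrt\ep r^6)\qquad(|x|\le r/2).
\end{equation}
\end{pro}
\begin{proof}
\emph{Step 1.} Put
$$\Xi_r(t)=\int_{t_r}^tq\,ds,\qquad Y(r)=\sup_{t\in J_r}\big(\|u(t)\|_{r/2}+\|\Xi_r(t)\|_{r/2}\big).$$
We have $\Xi_r=\Xi_{8r}-\Xi_{8r}(t_r)$. Hence \eqref{dec} and \eqref{E} imply
\begin{equation}\label{w}
\sup_{J_r}\|w_r\|_r\le C\ep\big(Y(8r)+r^6\big).
\end{equation}
Let $\tilde w$ be the product of $w_r$ with a cutoff supported in $B_r$ and equal to $1$ on $B_{3r/4}$. On $\R^2$ define
$$W(t)=\tilde w(t)+\int_{t_r}^tDe^{(t-s)D}\tilde w(s)\,ds,$$
so that $(\pa_t-D)W=\pa_t\tilde w$ and $W(t_r)=0$. The dyadic blocks of $De^{sD}$ have norm at most $C4^je^{-4^js/C}$ on $L_\infty$. Hence $\sup_t[W]_{1/2}\le C\sup_t[\tilde w]_{1/2}$. Also $|W-\tilde w|\le C|J_r|^{1/4}\sup_t[\tilde w]_{1/2}$. So $W$ satisfies \eqref{w} as well. The function $z=u+W$ solves the \emph{local} equation
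\begin{equation}\label{z}
(\pa_t-D)z=f(u)-m_r(t)\qquad\text{in }B_{3r/4}\times J_r .
\end{equation}
Here $u\le Cr^6$, and in this range $f$ is positive and decreasing. We shall apply the maximum principle in $B_{3r/5}\times J_r$. The lateral boundary is handled by the supersolution
$$\zeta=100r^{-2}\big((|x|-r/2)_+^2+4(t-t_r)\big),$$
which is at least $1$ for $|x|=3r/5$ and at most $Cr^4$ in $B_{r/2}$.

\emph{Step 2.} Let $\delta g=g(\cdot+e)-g$ with $|e|\le r/10$. Where $\delta z>\sup|\delta W|$ we have $\delta u>0$, hence $(\pa_t-D)\delta z\le0$. The same holds with reversed signs. By \eqref{start} and the maximum principle,
$$\sup_{J_r}\|u\|_{r/2}\le Cr^6+C(\ep+r^4)Y(8r).$$
Since $\Xi_r=u-u(t_r)+w_r+\int_{t_r}^tm_r$, it follows that $Y(r)\le Cr^6+C\ep Y(8r)$.

For $r_1\le r\le8r_1$ we have $\Xi_r=\calT(u-u_0)+\int_0^t\bar q$. So $Y(r)\le Cr^6$ for these $r$, by \eqref{en2} and \eqref{data}. If $8^6C\ep\le1/2$, induction over the scales gives $Y(r)\le Cr^6$ for all $r\le 8r_1$. Thus $\|w_r\|_r+\|W\|_r\le C\ep r^6$.

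\emph{Step 3.} Let $p=u(\cdot,t_r)-\int_{t_r}^tm_r$. Since $f(u)\ge0$, equations \eqref{z} and \eqref{start} give
$$z\ge p-M(t-t_r)-Cr^6\zeta .$$
For an upper bound consider
$$\bar z=\tfrac12\big(p+\sqrt{p^2+\ep^2r^{12}}\big)+C\ep r^6+M\ell_r(t-t_r)+Cr^6\zeta .$$
The first summand has time derivative at least $-m_r$, and by \eqref{start} its second space derivatives are bounded by $M$. Where $z>\bar z$ we have $u\ge\ep r^6$, hence $f(u)\le M\ell_r$. With suitable constants, $z-\bar z$ is therefore a subsolution where it is positive, and $z\le\bar z$.

As $u>0$, we conclude that $u=p_++O(\ep r^6)$ in $B_{r/2}$. Now \eqref{sh} follows from \eqref{start} and \eqref{clock}, because $(s_+-s')_+=(s-s')_+$ for $s'\ge0$.
\end{proof}

Inside the cone, \eqref{sh} only gives $u\le C\sqrt\ep r^6$. To recover (A4) we need to gain a power of $r$. The point is that $F$ is essentially nonnegative, however irregular $\chi$ may be. This rests on the following lemma, which is proved in the Appendix.

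\begin{lem}\label{pos}
Let $C_0$ be given and let $\ep$ be small in terms of $C_0$. Let $g\in L_2(B_1)$, extended by zero, and let $\chi$ be measurable with $|\chi|\le1$. Suppose that $|g-1|_{L_2(B_1)}\le C_0\ep$ and that $g-\ep R(\chi g)$ has Lipschitz constant at most $C_0\ep$ in $B_{3/4}$. Then $g\ge0$ a.e.\ in $B_{1/2}$, and
$$|\{x\in B_{1/2}:g(x)\le\eta\}|\le C\eta^6\qquad(\eta>0).$$
\end{lem}

\begin{pro}\label{gap}
Let $r<\rho_0/16$ and $\rho(t)\le r^{3/2}$. Then $u(\cdot,t)\le3r^{6.05}$ on at least half of the set $V_r=\Sigma_-\cap\{r/4<|x|<r/2\}$.
\end{pro}
\begin{proof}
\emph{Step 1.} Consider first a time in $J_r$ at which $E_r\le m_r$. By \eqref{dec} and \eqref{chi} we have in $B_r$
$$F-\ep R(1_{B_r}\chi F)=m_r+Z'+\ep R(1_{B_r}\tilde q)+e_r,\qquad Z':=Z_r+\ep R\big((\ph_r-1_{B_r})q\big).$$
By \eqref{N}, $\av{Z'}_r\le C\ep m_r$, and $r|\nabla Z'|\le C\ep m_r$ in $B_{3r/4}$. Let $G\in L_2(B_r)$ be the solution of
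$$G-\ep R(1_{B_r}\chi G)=m_r+Z'$$
given by the Neumann series. At the remaining times put $G=m_r$. In both cases
$$\av{G-m_r}_r\le C\ep m_r,\qquad\av{F-G}_r\le M\ell_r+CE_r .$$
Lemma \ref{pos}, applied to $G(r\,\cdot)/m_r$, gives
\begin{equation}\label{G}
G\ge0\ \text{ a.e.\ in }B_{r/2},\qquad|\{G\le\eta m_r\}\cap B_{r/2}|\le C\eta^6r^2 .
\end{equation}
Where $u>r^{20}$ we have $\pa_tu\le M\ell_r+|Du|-F$. Thus, at such points of $B_r$,
\begin{equation}\label{ode}
\pa_tu\le-G+g_1+g_2,
\end{equation}
where $g_1,g_2\ge0$, $\av{g_1}_r\le M\ell_r$ and $\int_{J_r}\av{g_2}_r\le Mr^{6.1}$.

\emph{Step 2.} Let $\sigma=r^{6.05}$ and $\eta=\ell_r^{-3/16}$. For $i\ge0$ let
$$J^i=\Big\{s\in[t_r,t]:\int_s^tm_r\le2^i\sigma\Big\},$$
and let $i_1$ be the first index with $J^{i_1}=[t_r,t]$. By \eqref{time}, $i_1\le C\ell_r$. We remove from $V_r$ the points at which one of the following holds.
\begin{itemize}
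\item[(a)] $\int_{J_r}g_2\,ds>\sigma$.
\item[(b)] $\int_{J^i}g_1\,ds\ge\eta2^i\sigma$ for some $i\le i_1$.
\item[(c)] $\int_{J^i}G\,ds\le2\eta2^i\sigma$ for some $i<i_1$.
\item[(d)] $\int_{J_r}(|G-m_r|+g_1+g_2)\,ds\ge\sqrt\ep r^6$.
\end{itemize}
By Chebyshev's inequality, the sets (a) and (d) have measure at most $Mr^{2.1}$ and $C\ep r^2$. By (A4), $|J^i|\le2^i\sigma\ell_r^{-7/4}$. So each set in (b) has measure at most
$$M\ell_r^{-3/2}\eta^{-2}r^2=M\ell_r^{-9/8}r^2 .$$
At a point in (c) we have $G\le4\eta m_r$ on at least half of $J^i$ with respect to the measure $m_r\,ds$. By \eqref{G} and Fubini's theorem, each set in (c) has measure at most $C\ell_r^{-9/8}r^2$. Altogether we have removed at most $(C\ep+M\ell_r^{-1/8})r^2\le|V_r|/2$.

\emph{Step 3.} Let $x$ be a remaining point, outside the null set on which $G(x,\cdot)\ge0$ fails, and suppose that $u(x,t)>3\sigma$. If $u(x,\cdot)>\sigma$ on all of $[t_r,t]$, then \eqref{ode}, (d), \eqref{start} and \eqref{clock} give
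$$u(x,t)\le h(t)+P_6(x,t_r)+C\sqrt\ep r^6 .$$
The right side is negative by \eqref{cone}, which is impossible.

So there is a last time $s\in[t_r,t]$ with $u(x,s)\le\sigma$. By \eqref{ode} and (a),
$$\int_s^tg_1>\sigma+\int_s^tG .$$
Let $i$ be the least index with $s\in J^i$. If $i=0$, then $x$ satisfies (b). If $i\ge1$, then $\int_{J^i}g_1>\int_{J^{i-1}}G>\eta2^i\sigma$, and again $x$ satisfies (b). This contradiction completes the proof.
\end{proof}

\section{The Taylor Expansion at the Origin}

Let $\rho_k=2^{-k}\rho_0$, and let $\tau_k$ be the time at which $\rho=\rho_k$. We call $[\tau_k,\tau_{k+1}]\cap[0,T]$ the $k$-th \emph{step}. It is contained in $J_{\rho_k}$, and during it
\begin{equation}\label{tail}
\rho^j\int|x|^{-j-2}\la\,dx\le CN_{\rho_k}\qquad(2\le j\le9).
\end{equation}
We write
$$f(u)=-\vt\log h+g+\la .$$
By \eqref{split}, $|g|\le M(1+\log_+(|x|/\rho))$. In $B_{\rho/2}$ we have $\la=0$ and $u\ge\kappa h$. Hence (A2), (A3), interpolation and the chain rule bound the $C^{8,1/2}$-norm of $g$ on each ball $B(x,3d/4)$, scaled to unit radius, by $M$. Let $L$ be a multiplier of order zero. Split $g$ into a part supported in such a ball and a part vanishing on $B(x,5d/8)$. Using the H\"older estimate for the first part and the kernel bounds for the second, we get
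\begin{equation}\label{g}
|Lg|_t^*\le M,\qquad|\nabla^jLg(0)|\le M\rho^{-j}\quad(1\le j\le6).
\end{equation}

\begin{pro}\label{core}
We have $|u(t)|_t^*\le C\ep h(t)$ on $[0,T]$.
\end{pro}
\begin{proof}
Since $S$ annihilates constants,
$$u(t)=e^{tSD}u_0+\int_0^te^{(t-s)SD}S(g+\la)(s)\,ds .$$
For $0\le\tau\le1$ the multipliers $e^{\tau SD}$ are of order zero and $\tau^{-1}(e^{\tau SD}-I)$ are of order two, with uniform bounds. By \eqref{ker}, for $j=8,9$ the $j$-th derivatives of the kernel of $e^{\tau SD}S$ are bounded by
$$C\ep|x|^{-2-j}+M|x|^{-j}+M\tau|x|^{-4-j}.$$
We have $t-s\le\rho(s)^6$ and $|\la|_2\le M$, and $\la(s)$ vanishes in $B_{2\rho(s)/3}$. Together with \eqref{tail} and \eqref{g} this gives, for $s$ in the $k$-th step,
$$\big|e^{(t-s)SD}S(g+\la)(s)\big|_s^*\le C\ep N_{\rho_k}(s)+M .$$
By \eqref{E} and \eqref{time}, the integral of the right side over the step is at most $C\ep\rho_k^6$.

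The function $u_0$ is a polynomial of degree six in $B_{2\rho_0/3}$, and $u_0\le M(\rho_0+|x|)^6$. Hence $|e^{tSD}u_0|_0^*\le Mt\rho_0^4\le\ep\rho_0^6$. Finally, $|\cdot|_t^*\le(\rho(t)/\rho(s))^8|\cdot|_s^*$ for $s\le t$. Summing over the steps,
$$|u(t)|_t^*\le C\ep\sum_{\rho_k\ge\rho(t)}\Big(\frac{\rho(t)}{\rho_k}\Big)^8\rho_k^6\le C\ep\rho(t)^6 .\qedhere$$
\end{proof}

\begin{pro}\label{modes}
On $[0,T]$ we have $|\Pi|\le M\ell_{\rho_0}^{-3/4}$. During the $k$-th step,
\begin{equation}\label{step}
|P_j(t)-P_j(\tau_k)|\le C\ep\rho_k^{6-j}\qquad(j=2,4,6).
\end{equation}
If $\tau_{k+1}\le T$, then, with $A_k=A(\tau_k)$,
\begin{equation}\label{A}
A_{k+1}-A_k=-\frac{7\ep\log2}{2\pi}\Big(\calJ\big(P_*+\Real(A_kx^6)\big)+\nu_k\Big),\qquad|\nu_k|\le\frac\alpha4 .
\end{equation}
\end{pro}
\begin{proof}
We expand $\pa_tu=SDu+Sg+S\la$ at $x=0$. For $2\le j\le6$, splitting $u$ by means of $\ph_{\rho/16}$ and using (A2), (A3) gives $|\nabla^jSDu(0)|\le M\rho^{-j}$. For $Sg$ we use \eqref{g}. For $S\la$ we use \eqref{ker} and
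$$K(x-z)=\frac1{2\pi}\Real\sum_{j\ge0}(j+1)x^jz^{-j-2}.$$
The result is
\begin{equation}\label{Pj}
\dot P_j=-\frac{(j+1)\ep}{2\pi}\Real\Big(x^j\int z^{-j-2}\la(z)\,dz\Big)+O(M\rho^{-j}),
\end{equation}
where the error is measured in the coefficients. With \eqref{tail} and \eqref{E} this proves \eqref{step}. The main term in \eqref{Pj} is harmonic, so $|\dot\Pi|\le M/h$. As $\Pi(0)=0$, Lemma \ref{far} and (A4) give
$$|\Pi|\le M\int_0^{\rho_0^6}\frac{dh}{h\log^{7/4}(1/h)}\le M\ell_{\rho_0}^{-3/4}.$$

To prove \eqref{A}, let $\Lambda$ be a large absolute constant, $r=\Lambda\rho_k$ and $P=P_6(\tau_k)$. Put
$$U=\int_{\tau_k}^{\tau_{k+1}}\la\,dt,\qquad U_*=(\rho_{k+1}^6+P)_--(\rho_k^6+P)_- .$$
Both functions vanish in $B_{\rho_k/3}$. By \eqref{N} and \eqref{E}, the integral of $N_r$ over the step is at most $C\rho_k^6+Mr^{6.1}\le C\rho_k^6$. Also $0\le U_*\le\rho_k^6$. Hence
$$\int_{|z|>r/2}|z|^{-8}(U+U_*)\,dz\le C\Lambda^{-6}.$$

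In $B_{r/2}$ we have $\la=\pa_tu+F-Du+O(M\ell_r)$, by \eqref{split}. We integrate this over the step. For $\pa_tu$ we use \eqref{sh}, noting that $|P_6(t_r)-P|\le C\ep\log\Lambda$ by \eqref{step}. For $F$ we use the bound on $w_r$ and \eqref{clock}. For $Du$ we use \eqref{E}. Since $(h+P)_+-h=P+(h+P)_-$, we obtain $\av{U-U_*}_{r/2}\le C\sqrt\ep r^6$ for small $\ep$. Consequently
$$\Big|\int z^{-8}(U-U_*)\,dz\Big|\le C\Lambda^{-6}+C\Lambda^8\sqrt\ep,$$
where the integral extends over $\R^2$ and $U=0$ outside $B_{r_*}$. Integration in polar coordinates gives
$$\frac d{dh}\int z^{-8}(h+P)_-\,dz=-\frac{\calJ(P)}{6h},\qquad\text{hence}\qquad\int z^{-8}U_*\,dz=\calJ(P)\log2 .$$
We insert this into \eqref{Pj} with $j=6$. The functional $\calJ$ is Lipschitz, and both $\Pi$ and the integrated error in \eqref{Pj} tend to zero with $\rho_0$. Choosing $\Lambda$, then $\ep$, then $\rho_0$, we obtain \eqref{A}.
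\end{proof}

\section{Loss of Separation}

We first show that (A2)--(A4) improve themselves.

\begin{pro}\label{boot}
Assumptions (A1)--(A4) hold with strict inequalities at $t=0$. If they hold on $[0,T]$, then (A2)--(A4) hold there with strict inequalities.
\end{pro}
\begin{proof}
For (A1)--(A3) at $t=0$ use \eqref{data} and \eqref{cone}. The improvement of (A2) is Proposition \ref{core}. For $|x|\ge r_1/2$, the strict form of (A3) follows from \eqref{data}, \eqref{frozen} and \eqref{cone}. For $|x|<r_1/2$ it follows from \eqref{cone} and \eqref{sh} with $r=\max\{2|x|,\rho(t)\}$.

For (A4) recall that $K\la\ge0$, so that we may discard any part of the integral defining $m_r$. Let first $\rho_0^4\le r\le r_1$; this covers the time $t=0$. On $\Sigma_-\cap\{4r_1\le|x|\le r_*/2\}$ we have $u\le2|x|^7$, by \eqref{data} and \eqref{frozen}. Thus $\la\ge\vt\ell_{|x|}-M$ there, and
$$m_r\ge M^{-1}\ell_{\rho_0}^2\ge M^{-1}\ell_r^2 .$$
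Now let $\rho(t)/16\le r<\rho_0^4$. Proposition \ref{gap} applies to each dyadic $r'\in[r^{1/2},r^{1/3}]$ and gives $\la\ge\vt\ell_{r'}/40$ on half of $V_{r'}$. There are at least $\ell_r/C$ such scales, so again $m_r\ge M^{-1}\ell_r^2$. In both cases $m_r\ge2\ell_r^{7/4}$ if $\rho_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that for every $y\in\B$ the smooth solution exists on $[0,\rho_0^6]$. Whenever $\tau_k$ is defined, put
$$y_k=\Big(\frac{P_2(\tau_k)}{\sqrt\ep\rho_k^4},\ \frac{P_4(\tau_k)}{\sqrt\ep\rho_k^2},\ \frac{A_k}\alpha\Big),$$
so that $y_0=y$. Assume that (A1)--(A4) hold on $[0,\tau_k]$ and that $y_k\in\B$. By Proposition \ref{modes}, (A1) is strict during the $k$-th step as long as the assumptions hold. By Proposition \ref{boot}, so are (A2)--(A4). Since $\dot h\le-1$ and $h>0$, a continuity argument shows that the assumptions persist up to a time $\tau_{k+1}<\rho_0^6$. The time $\tau_{k+1}$ and the point $y_{k+1}$ depend continuously on $y$, because $\dot h<0$.

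The points $y_k$ cannot all lie in $\B$. Otherwise $h(\tau_k)\to0$, whereas $h$ is continuous and positive on $[0,\rho_0^6]$. Consider the polygon through $y_0,y_1,\dots$, up to its first vertex outside $\B$. By \eqref{step},
$$y^1_{k+1}=16y_k^1+O(\sqrt\ep),\qquad y^2_{k+1}=4y_k^2+O(\sqrt\ep),\qquad y^3_{k+1}=y_k^3+O(\ep).$$
Let $\hat y$ be a point of the segment $[y_k,y_{k+1}]$ with $|\hat y^i|=1$. We claim that
$$(y^i_{k+1}-y^i_k\,|\,\hat y^i)>0 .$$
For $i=1,2$ this follows from the relations above. For $i=3$ it follows from \eqref{A} and \eqref{unst}, since $|A_k|=\alpha+O(\ep)$.

So the polygon leaves $\B$, transversally, as soon as it meets $\pa\B$. Its first point on $\pa\B$ is therefore a continuous function of $y\in\B$, and this function is the identity on $\pa\B$. But $\B$ is homeomorphic to a closed ball, and Brouwer's theorem excludes such a retraction.

Hence $T_{\max}\le\rho_0^6$ for some $y\in\B$. By \eqref{en2}, the corresponding solution extends continuously to $t=T_{\max}$ and stays away from the value $2$. Maximality forces $\min u(\cdot,T_{\max})=0$. Since $\rho_0$ may be taken arbitrarily small, the theorem follows on returning to the original variables.
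\end{proof}

\section{Appendix}

\emph{Proof of Lemma \ref{pos}.} Here $C$ may depend on $C_0$. Consider squares $Q$ with center in $B_{3/5}$ and side length $l\le1/10$. Let $g_Q$ be the mean of $g$ over $Q$ and $o_Q$ the quadratic mean of $g-g_Q$. For any square $Q'$ let $n(Q')$ be the quadratic mean of $g$ over $Q'$. We use the $L_2$-boundedness of $R$ for the part of $\chi g$ in $2Q$, and $|\nabla K|\le C|x|^{-3}$ for the rest. This gives
\begin{equation}\label{osc}
o_Q\le C\ep\Big(l+\sum_{i\ge1}2^{-i}n(2^iQ)\Big).
\end{equation}

We claim that $g_Q>0$ and $o_Q\le\sqrt\ep\,g_Q$. For $l>1/20$ this follows from $|g-1|_2\le C_0\ep$, and then $g_Q\ge1/2$. For smaller $l$, choose $i_0$ with $2^{i_0}l\in(1/20,1/10]$ and assume the claim for $2Q,\dots,2^{i_0}Q$. Then
$$|g_{2^{i-1}Q}-g_{2^iQ}|\le2\sqrt\ep\,g_{2^iQ}\qquad(1\le i\le i_0).$$
It follows that $g_Q>0$ and $g_{2^iQ}\le(3/2)^ig_Q$ for $i\le i_0$. Since $n(2^iQ)\le C$ for $i>i_0$, we get $n(2^iQ)\le C(3/2)^ig_Q$ for all $i$, and also $l\le Cg_Q$. Now \eqref{osc} yields $o_Q\le C\ep g_Q\le\sqrt\ep\,g_Q$, and the claim follows by induction. By Lebesgue's differentiation theorem, $g\ge0$ a.e.\ in $B_{1/2}$.

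Cover $B_{1/2}$ by dyadic squares $Q$ of side $1/32$. In each of them select the maximal dyadic subsquares on which the mean of $g$ is less than $g_Q/2$. Their total measure is at most $4o_Q^2g_Q^{-2}|Q|\le4\ep|Q|$. Outside them $g\ge g_Q/2$ a.e. By the claim, applied to their dyadic parents, the mean of $g$ on each of them is at least $g_Q/4$. Repeating the selection in these squares, we find that $g\ge4^{-k}g_Q$ outside a subset of $Q$ of measure at most $(4\ep)^k|Q|$. For $4\ep\le4^{-6}$ this is the assertion. \qed

\end{document}
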